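\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponential concentration for critical points]{Exponential concentration for critical points of two-dimensional random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of critical points of the random spherical harmonic of degree $\ell$ deviates from its mean by more than $\eps\ell^2$ with probability at most $4e^{-c(\eps)\ell}$, and that the order $\ell$ in the exponent is optimal. The same is true for Berry's random wave in a disc of radius $R$, with $R$ in place of $\ell$. For arithmetic random waves the upper bound holds with the dimension of the eigenspace in the exponent. Minima, maxima and saddles with prescribed heights can be counted separately.
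\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concentration of the number of critical points of random waves}

A random wave is a Gaussian eigenfunction of the Laplacian. In dimension two the standard examples are the random spherical harmonics, Berry's random wave on the plane, and the arithmetic random waves on the torus. Nazarov and Sodin \cite{NS} proved that the number of nodal domains of the random spherical harmonic of degree $\ell$, divided by $\ell^2$, lies within $\eps$ of a positive constant outside an event of probability $C(\eps)e^{-c(\eps)\ell}$. Analogous theorems are due to Rozenshein \cite{Roz} for the torus and to Priya \cite{Priya} for the plane. It is natural to ask whether the number of \emph{critical points} is exponentially concentrated too. To our knowledge this was open in all three models.

The typical fluctuations of this number are well understood. On the sphere its mean is asymptotic to $2\ell^2/\sqrt3$ \cite{CMW}, its variance has order $\ell^2\log\ell$ \cite{CW}, and it satisfies a central limit theorem \cite{CM}; for scaling limits in the plane see \cite{GPS}. Chebyshev's inequality then bounds the probability of a deviation of order $\ell^2$ by $O(\ell^{-2}\log\ell)$. Concentration faster than any power is known for other fields \cite{AGLS,McA}, under non-degeneracy or decay assumptions that exclude random waves. For zeros of stationary processes on the line, exponential concentration was proved in \cite{BDFZ}. For Berry's wave, the probability that a disc of radius $R$ contains no critical point at all was recently shown to be $\exp(-R^{1+o(1)})$ \cite{Holes}.

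The difficulty is the upper tail. The method of \cite{NS} shows that, with overwhelming probability, the wave is close to a typical one outside a small part of the surface. That part holds few nodal domains, since by the Faber--Krahn inequality each domain has area bounded below. Critical points obey no such bound. For instance, in polar coordinates the wave $J_0(r)+\eta J_n(r)\cos n\theta$ has at least $2n$ critical points in the disc of radius $4$, if $n$ is large and $\eta$ is small. One has to exclude, at an exponentially small cost, clusters of every size.

Our starting point is the work of Beliaev, Cammarota and Wigman \cite{BCW1,BCW2} on the two-point function of the critical points of a planar field $F$,
\[
K_2(x,y)=\phi_{(\nabla F(x),\nabla F(y))}(0,0)\cdot
\E\big[|\det H_F(x)\det H_F(y)|\ \big|\ \nabla F(x)=\nabla F(y)=0\big].
\]
Here $\phi$ is the Gaussian density and $H_F$ is the Hessian. As $r=|x-y|\to0$, the first factor grows like $r^{-2}$. They showed that the second factor compensates for this, because two critical points at distance $r$ force both Hessian determinants to be of order $r$. We use this balance between the density and the determinants for a number of points that grows with $\ell$.

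\subsection{Statement of the main results}

We rescale so that the eigenvalue is $1$, and treat two settings together. In both, $F$ is a centred Gaussian field of unit variance on a surface $X\subset\R^3$, and $\Delta F+F=0$. We count critical points in a set $\Omega$ of size $R$, and $D$ measures the number of degrees of freedom of $F$ in $\Omega$.

\smallskip
\noindent\textbf{(S)} $X$ is the sphere of radius $R=\sqrt{\ell(\ell+1)}$, $\ell\ge1$. The covariance of $F$ at two points at angle $\theta$ is $P_\ell(\cos\theta)$, where $P_\ell$ is the Legendre polynomial. We put $\Omega=X$ and $D=2\ell+1$.

\smallskip
\noindent\textbf{(P)} $X$ is the plane and $F$ is stationary. Its spectral measure $\mu$ is a probability measure on the unit circle, invariant under rotation by $\pi/2$. The set $\Omega$ is a convex subset of the disc of radius $R\ge1$ about the origin, and
\[
\frac1D=\sup_{\xi\in\R^2}\mu\{\xi':|\xi'-\xi|\le 1/R\}.
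\]

Berry's wave is the case of (P) in which $\mu$ is uniform. Let $\Cc_F$ be the set of critical points of $F$. Its mean size is well known.

\begin{proposition}\label{prop:mean}
In both settings
\[
\E[\#(\Cc_F\cap\Omega)]=\pi^{-1}\vol(\Omega)\,\E|\det H_F(x)|.
\]
The density $\pi^{-1}\E|\det H_F(x)|$ equals $1/(2\sqrt3\pi)$ for Berry's wave, and tends to this value in \textup{(S)} as $\ell\to\infty$.
\end{proposition}

Our principal result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $b,c>0$ such that in both settings, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:main}
\Prob\Big(\big|\#(\Cc_F\cap\Omega)-\E[\#(\Cc_F\cap\Omega)]\big|>\eps R^2\Big)\le4\exp(-c\,\eps^bD).
\end{equation}
\end{theorem}

For Berry's wave $D$ has order $R$. The arithmetic random wave of eigenvalue $n$ on $\R^2/2\pi\mathbb Z^2$ becomes an instance of (P) after dilation by $\sqrt n$. The measure $\mu$ is then uniform on the $r_2(n)$ points $\xi/\sqrt n$ with $\xi\in\mathbb Z^2$, $|\xi|^2=n$. Taking $\Omega=[-\pi\sqrt n,\pi\sqrt n)^2$ and $R=2\pi\sqrt n$ gives $D=r_2(n)$.

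\begin{corollary}
For $\eps\in(0,1)$, the number of critical points deviates from its mean
\begin{enumerate}
\item by more than $\eps\ell^2$ with probability at most $4\exp(-c\eps^b\ell)$, for the random spherical harmonic of degree $\ell$;
\item by more than $\eps R^2$ with probability at most $4\exp(-c\eps^bR)$, for Berry's wave in a disc of radius $R\ge1$;
\item by more than $\eps n$ with probability at most $4\exp(-c\eps^br_2(n))$, for the arithmetic random wave of eigenvalue $n$.
\end{enumerate}
\end{corollary}

No equidistribution of lattice points is needed in (3). The next statement distinguishes critical points by type and by height. It contains Theorem~\ref{thm:main}.

\begin{theorem}[Minima, maxima and saddles]\label{thm:types}
Let $\sigma\subseteq\{\textup{minimum, maximum, saddle}\}$ and let $I\subseteq\R$ be an interval. The bound \eqref{eq:main} holds, with the same constants, for the number of $z\in\Cc_F\cap\Omega$ whose type is in $\sigma$ and for which $F(z)\in I$.
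\end{theorem}

By Morse theory, the Euler characteristic of every excursion set of the random spherical harmonic is therefore exponentially concentrated as well. Finally, the order of the exponent is the right one.

\begin{theorem}\label{thm:lower}
Consider either \textup{(S)}, or Berry's wave with $\Omega$ the disc of radius $R$. There are $\eps_0,C>0$ such that for all large $R$,
\[
\Prob\big(\#(\Cc_F\cap\Omega)<\E[\#(\Cc_F\cap\Omega)]-\eps_0R^2\big)\ge e^{-CR}.
\]
\end{theorem}

\begin{remark}
We do not optimise $b$, and we make no claim in dimension $d\ge3$. There the count of scales in Proposition~\ref{prop:rare} would lose a factor of up to $R^{d-2}$ in the exponent.
\end{remark}

The proof uses the mechanism of \cite{BCW2} twice. First, if a disc of radius $m$ holds many more than $m^2$ critical points, then most of them have exponentially small Hessian determinants (Lemma~\ref{lem:crowd}). The proof applies to the classical Bezoutian a rank argument familiar from the polynomial method, as in \cite{CLP}. Second, instead of expanding the two factors of the $k$-point function near the diagonal, we divide both of them out (Lemma~\ref{lem:KR}). The resulting inequality has explicit constants for every $k$, and shows that small determinants are exponentially rare (Proposition~\ref{prop:rare}).

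The final step, which combines stability with Gaussian isoperimetry, is that of Nazarov and Sodin \cite{NS}. So is the use of the zonal harmonic for a lower bound. B\'ezout-type bounds were used to control moments of the number of critical points by Gass and Stecconi \cite{GS}; see also \cite{AL}.

\section{Expected Number of Critical Points}

We first fix some notation. A \emph{wave} is a smooth real solution of $\Delta g+g=0$ on $X$. Distances are Euclidean distances in $\R^3$, and $B(z,r)=\{x\in X:|x-z|<r\}$. A set is \emph{$m$-separated} if its points are at mutual distances at least $m$. We write $X_a=X$ in (S) and $X_a=B(0,aR)$ in (P), so that $\vol(X_2)=4\pi R^2$ in both cases. The \emph{dyadic} numbers are $1,2,4,\dots$. The constants $C,c>0$ are absolute and may change from line to line, while numbered constants are fixed. Note that $1\le D\le CR$.

The Cameron--Martin space of $F$ is denoted by $\Hc$, and its norm by $\|\cdot\|$. Its elements are waves. The estimates on waves and on $\Hc$ that we need are proved in Appendices \ref{app:local} and \ref{app:CM}.

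The law of $F$ is invariant under rotation by $\pi/2$ about any point $x$, and $\E|\nabla F(x)|^2=1$. Hence
\begin{equation}\label{eq:grad}
\operatorname{Cov}(\nabla F(x))=\tfrac12\operatorname{Id}.
\end{equation}
Invariance under rotation by $\pi$ shows that $\nabla F(x)$ is independent of $(F(x),H_F(x))$. Almost surely no critical point is degenerate, by Lemma~\ref{lem:KR} below. The Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW} thus gives, for Borel sets $U\subseteq X$ and $I\subseteq\R$,
\begin{equation}\label{eq:KR1}
\E\big[\#\{z\in\Cc_F\cap U:F(z)\in I\}\big]=\frac{\vol(U)}{\pi}\,\E\big[|\det H_F(x)|\,\mathbf 1_{F(x)\in I}\big].
\end{equation}
For Berry's wave $\E|\det H_F|=1/(2\sqrt3)$, see \cite[Section 2]{BCW2}. In (S) the covariance $P_\ell(\cos(r/R))$ converges to $J_0(r)$ locally uniformly, with its derivatives. So the law of $H_F(x)$ converges to that for Berry's wave. This proves Proposition~\ref{prop:mean}.

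\section{Nearly Degenerate Critical Points}

\subsection{On the Kac--Rice formula with the density and the Hessians divided out}

For $z_1,\dots,z_k\in X$ let
\[
G(z_1,\dots,z_k)=\sqrt{\det\operatorname{Cov}\big(\nabla F(z_1),\dots,\nabla F(z_k)\big)},
\]
where the gradients are written in orthonormal frames. This is a continuous function that does not depend on the frames. It vanishes when two of the points coincide.

\begin{lemma}\label{lem:KR}
Almost surely $F$ has no degenerate critical point. For every bounded open $U\subseteq X$ and every $k\ge1$,
\begin{equation}\label{eq:KRk}
\E\Bigg[\sum_{z_1,\dots,z_k\in\Cc_F\cap U}\frac{G(z_1,\dots,z_k)}{\prod_{i}|\det H_F(z_i)|}\Bigg]\le\Big(\frac{\vol(U)}{2\pi}\Big)^k.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$ put
\[
Z_\eta=(\pi\eta^2)^{-k}\int_{U^k}G(x_1,\dots,x_k)\prod_{i=1}^k\mathbf 1_{|\nabla F(x_i)|<\eta}\,dx.
\]
Where $G>0$, the joint density of the $k$ gradients is at most $(2\pi)^{-k}/G$. Hence $\E Z_\eta\le(\vol(U)/2\pi)^k$. By Fatou's lemma, the same bound holds for $\E[\liminf_{\eta\to0}Z_\eta]$.

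Near a degenerate critical point, the set $\{|\nabla F|<\eta\}$ contains a region whose sides have orders $\eta$ and $\eta^{1/2}$. For $k=1$, where $G=1/2$, this would force $Z_\eta\to\infty$. So almost surely there is no such point.

Near a non-degenerate critical point $z$, the set $\{|\nabla F|<\eta\}$ has a component that shrinks to $z$ and has area $(1+o(1))\pi\eta^2/|\det H_F(z)|$. Therefore $\liminf Z_\eta$ is at least every finite partial sum of the series in \eqref{eq:KRk}.
\end{proof}

\subsection{Hessians at crowded critical points}

\begin{lemma}\label{lem:crowd}
Let $1\le r\le R$ and $m\ge r$. Let $g$ be a wave with $|g|\le e^m$ on $B(z,2r)$. Then $B(z,r)$ contains at most $Cm^2$ critical points of $g$ with $|\det H_g|\ge e^{-m}$.
\end{lemma}

\begin{proof}
Put $\kappa=1/200$. The disc $B(z,r)$ is covered by a bounded number of discs $B(w,\kappa r)$ with $w\in B(z,r)$, so it is enough to treat one of these.

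The wave $g$ is the restriction of a harmonic function $u$ on $\R^3$. In (P) take $u=e^{x_3}g(x_1,x_2)$, and in (S) take $u=(|x|/R)^\ell g(Rx/|x|)$. In the ball of $\R^3$ with centre $w$ and radius $r/2$ we have
\[
|u|\le e^{r/2}\sup_{B(w,r)}|g|\le e^{2m}.
\]
By the Poisson formula, $u$ extends holomorphically to the complex ball of radius $r/20$ about $w$, where $|u|\le Ce^{2m}$.

Over its tangent plane at $w$, the surface $X$ is locally the graph of $0$ or of $R-(R^2-y_1^2-y_2^2)^{1/2}$. Let $h(y)$ be $g$ in these coordinates. Then $h$ is holomorphic and bounded by $Ce^{2m}$ in the bidisc of radius $4\kappa r$. Its second derivatives are bounded by $Ce^{2m}$ in the bidisc $Q$ of radius $3\kappa r$. The metric has determinant at least $1$ in these coordinates, so $|\det\nabla^2h|\ge|\det H_g|$ at a critical point.

For $y,y'\in Q$ define
\[
\mathbf B(y,y')=\int_0^1\nabla^2h\big(ty+(1-t)y'\big)\,dt,\qquad K(y,y')=\det\mathbf B(y,y').
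\]
Then $\mathbf B(y,y')(y-y')=\nabla h(y)-\nabla h(y')$. The chord between two distinct critical points is thus a null vector of $\mathbf B$, and $K$ vanishes at such a pair.

Let $k\ge2$, and suppose that $B(w,\kappa r)$ contains $k^2$ critical points $y^{(i)}$ with $|\det H_g|\ge e^{-m}$. The $k^2\times k^2$ matrix $\big(K(y^{(i)},y^{(j)})\big)$ is diagonal, and its diagonal entries have modulus at least $e^{-m}$.

On the other hand, $K(\cdot,y^{(j)})$ is holomorphic and bounded by $Ce^{4m}$ in $Q$. Replace it by its Taylor polynomial of degree less than $k$ at the origin. As $|y^{(i)}|\le\kappa r$, Cauchy's inequalities show that each entry changes by at most $Ce^{4m}2^{-k}$. The new matrix has rank at most $k(k+1)/2<k^2$, so it is singular. Consequently
\[
e^{-m}\le Ck^2e^{4m}2^{-k}.
\]
This is false for $k=\lceil C'm\rceil$, if $C'$ is a large absolute constant.
\end{proof}

\begin{corollary}\label{cor:moments}
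For $z\in X$ and $m\ge1$ we have $\Prob\big(\#(\Cc_F\cap B(z,1))>Cm^2\big)\le Ce^{-m}$. In particular,
\begin{equation}\label{eq:second}
\E\big[\#(\Cc_F\cap X_2)^2\big]\le CR^4.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:local}(i), $\sup_{B(z,2)}|F|$ has bounded second moment, so it exceeds $e^m$ with probability at most $Ce^{-2m}$. By \eqref{eq:KRk} with $k=1$, the probability that $B(z,1)$ contains a critical point with $|\det H_F|<e^{-m}$ is at most $e^{-m}$. Now apply Lemma~\ref{lem:crowd} with $r=1$. For \eqref{eq:second}, cover $X_2$ by $CR^2$ unit discs and use Minkowski's inequality.
\end{proof}

\subsection{Small Hessian determinants are exponentially rare}

For dyadic $m\le R$, let $T_m$ be the largest size of an $m$-separated subset of
\[
\{z\in\Cc_F\cap X_2:|\det H_F(z)|<e^{-m/2}\}.
\]
From now on $0<\eps\le1/8$, and $M$ is the dyadic number with
\begin{equation}\label{eq:M}
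C_0\log(1/\eps)\le M<2C_0\log(1/\eps),
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Sums over $m$ run over dyadic values.

\begin{proposition}\label{prop:rare}
We have $\displaystyle\Prob\Big(\sum_{M\le m\le R}m^2T_m\ge\eps R^2\Big)\le e^{-c\eps D}$.
\end{proposition}

\begin{proof}
Put $W_0=1$, and for $k\ge1$
\[
W_k=(2R^2)^{-k}\sum_{z_1,\dots,z_k\in\Cc_F\cap X_2}\frac{G(z_1,\dots,z_k)}{\prod_i|\det H_F(z_i)|}.
\]
Lemma~\ref{lem:KR} says that $\E W_k\le1$. We show that on the event in question some $W_k$ is very large.

\emph{Step 1: adding one point.} Let $\varphi_{z,1},\varphi_{z,2}\in\Hc$ represent the two components of $g\mapsto\nabla g(z)$ in an orthonormal frame. Then $G^2$ is the Gram determinant of these vectors. For a finite-dimensional subspace $V\subset\Hc$, let $\Pi_V$ be the orthogonal projection onto $V$. Let $G_V(z)$ be the square root of the Gram determinant of the two vectors $\varphi_{z,a}-\Pi_V\varphi_{z,a}$. By Gram--Schmidt,
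\begin{equation}\label{eq:GS}
G(z_1,\dots,z_i)=G(z_1,\dots,z_{i-1})\,G_V(z_i),\qquad V=\operatorname{span}\{\varphi_{z_j,a}:j<i\},
\end{equation}
and $\dim V\le2(i-1)$. By \eqref{eq:grad},
\begin{equation}\label{eq:quarter}
G_V(z)\ge\tfrac14\quad\text{whenever}\quad\|\Pi_V\varphi_{z,1}\|^2+\|\Pi_V\varphi_{z,2}\|^2\le\tfrac14.
\end{equation}

\emph{Step 2: one scale.} Let $S_m$ be a set realising $T_m$. The discs $B(z,m/2)$, $z\in S_m$, are disjoint and lie in $X_3$. Lemmas \ref{lem:local}(ii) and \ref{lem:CM} give
\[
\sum_{z\in S_m}|\nabla g(z)|^2\le\frac Cm\int_{X_3}|\nabla g|^2\le\frac{C_1R^2}{mD}\|g\|^2,\qquad g\in\Hc.
\]
Summing over an orthonormal basis of $V$, we obtain
\begin{equation}\label{eq:trace}
\sum_{z\in S_m}\sum_{a=1}^2\|\Pi_V\varphi_{z,a}\|^2\le\frac{C_1R^2}{mD}\dim V.
\end{equation}
Define
\[
\eps_m=\frac{m^2T_m}{R^2},\qquad k_m=\Big\lceil\frac{\eps_mD}{16C_1m}\Big\rceil,
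\]
and call $m\in[M,R]$ \emph{active} if $\eps_m\ge e^{-m/8}$.

Let $m$ be active, $1\le i\le k_m$ and $\dim V\le2(i-1)$. The right-hand side of \eqref{eq:trace} is then at most $T_m/8$. By \eqref{eq:quarter}, at least half of the points of $S_m$ have $G_V\ge1/4$. Hence
\[
\sum_{z\in\Cc_F\cap X_2}\frac{G_V(z)}{|\det H_F(z)|}\ge\frac{T_me^{m/2}}8\ge\frac{R^2e^{3m/8}}{8m^2}\ge2R^2e^{m/4},
\]
since $m\ge M$ is large. This holds for every such $V$, so \eqref{eq:GS} yields
\begin{equation}\label{eq:step}
W_i\ge e^{m/4}W_{i-1}\qquad\text{for $m$ active and $1\le i\le k_m$.}
\end{equation}

\emph{Step 3: all the scales.} Suppose that $\sum_{M\le m\le R}\eps_m\ge\eps$. The inactive scales contribute at most $\sum_{m\ge M}e^{-m/8}\le\eps/2$, so the active ones contribute at least $\eps/2$. Let $k\ge1$ be the largest of the $k_m$ with $m$ active. For $i\le k$, let $m_i$ be the largest active $m$ with $k_m\ge i$.

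As the scales are dyadic, $2m_i$ is at least the sum of all active $m$ with $k_m\ge i$. Therefore
\[
\sum_{i=1}^km_i\ge\frac12\sum_{m\text{ active}}mk_m\ge\frac{\eps D}{64C_1}.
\]
Also $\sum_im_i\ge kM$. Averaging these two bounds and using \eqref{eq:step}, we get
\[
W_k\ge\exp\Big(\frac14\sum_{i=1}^km_i\Big)\ge\exp\Big(\frac{\eps D}{512C_1}+\frac{kM}8\Big).
\]
By Markov's inequality, the probability that this happens for some $k\ge1$ is at most $e^{-\eps D/(512C_1)}\sum_{k\ge1}e^{-kM/8}\le e^{-c\eps D}$.
\end{proof}

\subsection{Almost all critical points are tame}

A critical point $z$ of a wave $g$ is called \emph{tame} if
\[
|\det H_g(z)|\ge e^{-M}\qquad\text{and}\qquad|g|\le e^M\ \text{ on }B(z,2).
\]

\begin{proposition}\label{prop:tame}
Assume that $M\le R$. With probability at least $1-2e^{-c\eps D}$, all but at most $C_2\eps R^2$ of the critical points of $F$ in $X_2$ are tame.
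\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rare} and Lemma~\ref{lem:CM}, we may assume that
\[
\sum_{M\le m\le R}m^2T_m<\eps R^2\qquad\text{and}\qquad\int_{X_6}F^2\le CR^2.
\]
Let $t_m$ be the largest size of an $m$-separated set of points $z\in X_2$ with $\sup_{B(z,2m)}|F|>e^{m/2}$. Each such point has $\int_{B(z,4m)}F^2\ge ce^m$, by Lemma~\ref{lem:local}(i). These discs lie in $X_6$ and have bounded overlap, so $t_m\le Ce^{-m}R^2$. By \eqref{eq:M},
\begin{equation}\label{eq:Tt}
\sum_{M\le m\le R}m^2(T_m+t_m)<2\eps R^2\le R^2/4.
\end{equation}

Call $z\in\Cc_F\cap X_2$ \emph{$m$-regular} if $|\det H_F(z)|\ge e^{-m}$ and $|F|\le e^m$ on $B(z,2m)$. Let $m_*$ be the largest dyadic number not exceeding $R$. Since $m_*>R/2$, \eqref{eq:Tt} forces $T_{m_*}=t_{m_*}=0$. So every point of $\Cc_F\cap X_2$ is $m_*$-regular. Let $m(z)\le m_*$ be the least dyadic $m$ for which $z$ is $m$-regular. If $m(z)\le M$, then $z$ is tame.

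Let $M<m\le m_*$, and choose a maximal $m$-separated subset of $\{z:m(z)=m\}$. Its points are not $(m/2)$-regular, so there are at most $T_m+t_m$ of them. The discs of radius $m$ about them cover $\{z:m(z)=m\}$. Each of these discs contains at most $Cm^2$ points of that set, by Lemma~\ref{lem:crowd} with $r=m$. Summing over $m$ and using \eqref{eq:Tt} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:types}: minima, maxima and saddles}

\subsection{Stability of tame critical points}

For a wave $g$, let $\Nc(g)$ be the number of its non-degenerate critical points in $\Omega$ with type in $\sigma$ and value in $I$. Let $\Omega^+$ be the set of points of $X$ within distance $\eps^2$ of $\Omega$. Let $\Omega^-$ be the set of points whose closed $\eps^2$-neighbourhood in $X$ lies in $\Omega$. Define $I^\pm$ in the same way, and let $\Nc^\pm$ be the counts corresponding to $(\Omega^\pm,I^\pm)$. Finally, let $\mathcal G$ be the set of waves with at most $C_2\eps R^2$ critical points in $X_2$ that are not tame.

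\begin{lemma}\label{lem:stable}
If $g\in\mathcal G$, $h\in\Hc$ and $\|h\|^2\le e^{-26M}D$, then
\[
\Nc^+(g+h)\ge\Nc(g)-(C_2+1)\eps R^2,\qquad\Nc(g+h)\ge\Nc^-(g)-(C_2+1)\eps R^2.
\]
\end{lemma}

\begin{proof}
Let $z\in X_2$ be a tame critical point of $g$. We work in normal coordinates at $z$ and write $H=H_g(z)$. By Lemma~\ref{lem:local}(i), the derivatives of $g$ of order at most $3$ are bounded by $Ce^M$ near $z$. Hence $\|H^{-1}\|\le Ce^{2M}$. In the disc of radius $e^{-4M}$ the matrix of second derivatives of $g$ differs from $H$ by at most $Ce^{-3M}$. As $M$ is large, $g$ has no other critical point in this disc. So tame points are at geodesic distance at least $e^{-4M}$ from one another.

Suppose in addition that
\begin{equation}\label{eq:small}
\int_{B(z,2)}h^2\le e^{-16M}.
\end{equation}
Then $h$ has $C^2$ norm at most $Ce^{-8M}$ near $z$. On the closed disc of radius $e^{-5M}$, the map $y\mapsto y-H^{-1}\nabla(g+h)(y)$ has Lipschitz constant at most $1/2$, and it moves the centre by at most $Ce^{-6M}$. It therefore has a fixed point $z'$ in this disc.

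The point $z'$ is a critical point of $g+h$. Its Hessian differs from $H$ by less than $\|H^{-1}\|^{-1}$, so it is non-degenerate and of the same type as $z$. Both $|z'-z|$ and $|(g+h)(z')-g(z)|$ are less than $e^{-M}\le\eps^2$. By the separation of tame points, $z\mapsto z'$ is injective.

A point of $X$ lies in at most $Ce^{8M}$ of the discs $B(z,2)$ with $z$ tame. By Lemma~\ref{lem:CM}, the number of tame points in $X_2$ violating \eqref{eq:small} is thus at most
\[
Ce^{24M}\int_{X_4}h^2\le Ce^{24M}\frac{R^2}D\|h\|^2\le Ce^{-2M}R^2\le\eps R^2.
\]
Both inequalities follow.
\end{proof}

\subsection{Conclusion of the proof}

We use the following consequence of the Gaussian isoperimetric inequality \cite[Section 4.3]{Bog}. Let $\mathcal A$ and $\mathcal B$ be Borel sets of waves such that no element of $\mathcal A$ differs from an element of $\mathcal B$ by an $h\in\Hc$ with $\|h\|\le\tau$. Then
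\begin{equation}\label{eq:iso}
\min\big(\Prob(F\in\mathcal A),\Prob(F\in\mathcal B)\big)\le e^{-\tau^2/8}.
\end{equation}
We take $\tau^2=e^{-26M}D$ and put $b=52C_0+1$. Assume that $\eps$ is below a small absolute constant, and for the moment that $\eps^bD\ge1$. By \eqref{eq:M},
\begin{equation}\label{eq:tau}
\tau^2\ge\eps^{b-1}D\ge1/\eps.
\end{equation}
Also $M\le R$, because $R\ge cD\ge c\eps^{-b}$. So Proposition~\ref{prop:tame} gives $\Prob(F\notin\mathcal G)\le2e^{-c\eps D}\le\eps^3$.

Write $\nu^\pm=\E\,\Nc^\pm(F)$. The set $\Omega^+\setminus\Omega^-$ has area at most $C\eps^2R$, and $I^+\setminus I^-$ has length at most $4\eps^2$. By \eqref{eq:KR1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:means}
\nu^-\le\E\,\Nc(F)\le\nu^+\le\nu^-+C\eps R^2,\qquad\nu^+\le CR^2.
\end{equation}

\emph{Upper tail.} Let
\[
\mathcal A=\{\Nc^+\le\nu^++\eps R^2\},\qquad\mathcal B=\mathcal G\cap\{\Nc>\nu^++(C_2+2)\eps R^2\}.
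\]
By the first inequality of Lemma~\ref{lem:stable}, \eqref{eq:iso} applies to these sets. Markov's inequality gives $\Prob(F\in\mathcal A)\ge c\eps$, which exceeds $e^{-\tau^2/8}$ by \eqref{eq:tau}. Hence $\Prob(F\in\mathcal B)\le e^{-\tau^2/8}$.

\emph{Lower tail.} Let
\[
\mathcal A'=\mathcal G\cap\{\Nc^-\ge\nu^--\eps R^2\},\qquad\mathcal B'=\{\Nc<\nu^--(C_2+2)\eps R^2\}.
\]
By the second inequality of Lemma~\ref{lem:stable}, \eqref{eq:iso} applies again. The Paley--Zygmund inequality and \eqref{eq:second} give $\Prob(\Nc^-(F)\ge\nu^--\eps R^2)\ge c\eps^2$. So $\Prob(F\in\mathcal A')\ge c\eps^2-\eps^3>e^{-\tau^2/8}$, and $\Prob(F\in\mathcal B')\le e^{-\tau^2/8}$.

Together with \eqref{eq:tau} and \eqref{eq:means}, these bounds give
\[
\Prob\big(|\Nc(F)-\E\,\Nc(F)|>C\eps R^2\big)\le2e^{-c\eps D}+2e^{-\tau^2/8}\le4\exp(-c\eps^bD).
\]
If $\eps^bD<1$ the resulting inequality is trivial, as we may take $c\le1$. Replacing $\eps$ by $\eps/C$, with $C$ large, proves Theorem~\ref{thm:types}, and with it Theorem~\ref{thm:main}.\qed

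\section{Proof of Theorem \ref{thm:lower}: the lower bound}

Fix $o\in X$, the origin in the planar case, and let $r$ be the geodesic distance from $o$. The function $u(x)=\E[F(o)F(x)]$ equals $J_0(r)$ or $P_\ell(\cos(r/R))$, and $\|u\|=1$. Put $Y=t\sqrt R\,u$, where $t$ is a constant to be chosen. The Kac--Rice formula gives
\begin{equation}\label{eq:shift}
\E[\#(\Cc_{F+Y}\cap\Omega)]=\frac1\pi\int_\Omega e^{-|\nabla Y(x)|^2}\,\E\big|\det\big(H_F(x)+H_Y(x)\big)\big|\,dx.
\end{equation}
We let $R\to\infty$ with $t$ fixed.

Let $\rho$ be the distance to $o$ in the plane, and to $\{o,-o\}$ on the sphere. We have $|u|\le C(1+\rho)^{-1/2}$, see \cite[Theorem 7.3.3]{Sz} for $P_\ell$. By Lemma~\ref{lem:local}(i), $|H_Y|^2\le Ct^2R/(1+\rho)$. So for $0<\delta<1$ the region $\{\rho\le\delta R\}$ contributes at most $C(1+t^2)\delta R^2$ to \eqref{eq:shift}.

Outside this region put $\theta=r/R$. In the plane let $s=\theta$ and $\alpha=r-\pi/4$. On the sphere let $s=\sin\theta$ and $\alpha=(\ell+\frac12)\theta-\pi/4$. The classical asymptotics of $J_0$ and $P_\ell$ \cite[Theorem 8.21.2]{Sz} give, uniformly,
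\[
Y=A\cos\alpha+o(1),\qquad A=t\sqrt{2/(\pi s)}\ge t\sqrt{2/\pi}.
\]
The third derivatives of $Y$ are bounded there, so this relation may be differentiated twice. In a frame with radial first vector $e_1$,
\[
|\nabla Y|=A|\sin\alpha|+o(1),\qquad H_Y=-A\cos\alpha\;e_1\otimes e_1+o(1).
\]

Let $\mathsf H$ be the Hessian of Berry's wave at a point, and set
\[
\psi(A)=\frac1{2\pi^2}\int_0^{2\pi}e^{-A^2\sin^2\alpha}\,\E\big|\det\mathsf H-A\cos\alpha\,\mathsf H_{22}\big|\,d\alpha.
\]
The phase $\alpha$ runs through a period while $\theta$ changes by $O(1/R)$. Averaging over it in \eqref{eq:shift}, and then letting $\delta\to0$, we find that
\[
\limsup_{R\to\infty}\frac{\E[\#(\Cc_{F+Y}\cap\Omega)]}{\vol(\Omega)}\le\sup_{A\ge t\sqrt{2/\pi}}\psi(A).
\]
Since $\E\,\mathsf H_{22}^2=3/8$, we have $\E|\mathsf H_{22}|=\sqrt3/(2\sqrt\pi)$. As $A\to\infty$,
\[
\psi(A)=\frac{\E|\mathsf H_{22}|}{2\pi^2}\cdot4\int_0^Ae^{-v^2}dv+O(1/A)\longrightarrow\frac{\sqrt3}{2\pi^2}.
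\]
This limit is smaller than the density $1/(2\sqrt3\pi)$ of Proposition~\ref{prop:mean}, because $3<\pi$.

We can therefore fix $t$ and $\gamma_1<\gamma_2<1/(2\sqrt3\pi)$ so that \eqref{eq:shift} is at most $\gamma_1\vol(\Omega)$ for large $R$. Let $\mathcal A$ be the set of waves with at most $\gamma_2\vol(\Omega)$ critical points in $\Omega$. By Markov's inequality, the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
1-\gamma_1/\gamma_2\le\Prob(F+Y\in\mathcal A)\le\Prob(F\in\mathcal A)^{1/2}e^{\|Y\|^2/2}.
\]
As $\|Y\|^2=t^2R$, this gives $\Prob(F\in\mathcal A)\ge(1-\gamma_1/\gamma_2)^2e^{-t^2R}$. The theorem follows from Proposition~\ref{prop:mean}.\qed

\appendix

\section{Local estimates for waves}\label{app:local}

\begin{lemma}\label{lem:local}
For every wave $g$ and every $z\in X$:
\begin{enumerate}
\item[(i)] $\sup_{B(z,1)}|\nabla^kg|^2\le C\int_{B(z,2)}g^2$ for $0\le k\le3$;
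\item[(ii)] $|\nabla g(z)|^2\le Cr^{-1}\int_{B(z,r)}|\nabla g|^2$ for $1/2\le r\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the interior elliptic estimate. Its constant is absolute because $X$ is a plane or a sphere of radius at least $\sqrt2$.

For (ii), let $u$ be the wave that is radial about $z$ and has $u(z)=1$. We claim that
\begin{equation}\label{eq:mass}
\int_{B(z,r)}u^2\ge cr,\qquad1/2\le r\le R.
\end{equation}
In the plane $u=J_0(|x-z|)$, and the asymptotics of $J_0$ give $\int_0^rJ_0(v)^2v\,dv\ge cr$. On the sphere we use Hilb's formula \cite[Theorem 8.21.6]{Sz}:
\[
P_\ell(\cos\theta)=(\theta/\sin\theta)^{1/2}J_0\big((\ell+\tfrac12)\theta\big)+O(\ell^{-3/2}),\qquad0\le\theta\le\pi/2.
\]
The disc $B(z,r)$ contains the cap $\theta<r/R$, so the integral in \eqref{eq:mass} is at least $cr-Cr^2\ell^{-3}$. This proves the claim for large $\ell$. For each of the remaining finitely many $\ell$ it is obvious.

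The average of a wave $h$ over the rotations about $z$ is a radial wave, and so equals $h(z)u$. Averaging does not increase the norm in $L^2(B(z,r))$. Hence \eqref{eq:mass} gives
\[
h(z)^2\le Cr^{-1}\int_{B(z,r)}h^2.
\]
Apply this to the components of $\nabla g$ in the plane, and to the three components of $R^{-1}x\times\nabla g$ on the sphere. These are waves, and their squares add up to $|\nabla g|^2$.
\end{proof}

\section{The Cameron--Martin space}\label{app:CM}

\begin{lemma}\label{lem:CM}
For $g\in\Hc$ we have $\int_{X_6}(g^2+|\nabla g|^2)\le CR^2D^{-1}\|g\|^2$. Moreover, $\Prob\big(\int_{X_6}F^2>CR^2\big)\le e^{-D}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(i) and Fubini's theorem, for the first claim it is enough to bound $\int_{X_8}g^2$. In (S) this integral equals $4\pi R^2\|g\|^2/(2\ell+1)$.

In (P) we have $g(x)=\int e^{i\xi\cdot x}a(\xi)\,d\mu(\xi)$ with $\|a\|_{L^2(\mu)}=\|g\|$. Fix a Schwartz function $\Psi\ge0$ with $\Psi\ge1$ on $B(0,8)$, whose Fourier transform is supported in the unit disc. Then
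\[
\int_{X_8}g^2\le\int\Psi(x/R)g(x)^2dx\le CR^2\iint_{|\xi-\xi'|\le1/R}|a(\xi)||a(\xi')|\,d\mu(\xi)\,d\mu(\xi').
\]
By Schur's test and the definition of $D$, the right-hand side is at most $CR^2D^{-1}\|g\|^2$.

Consequently $\|F\|_{L^2(X_6)}$ is Lipschitz along $\Hc$ with constant $CR/\sqrt D$. Its mean is at most $\vol(X_6)^{1/2}\le CR$. The second claim follows from Gaussian concentration.
\end{proof}

\end{document}
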